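\documentclass{elsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{cite}

\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}

\begin{document}

\begin{frontmatter}

\title{Quadrupole and T-odd spin oscillations of $\Omega^{\pm}$ baryons in bent and straight crystals: effective moments and the limit set by multiple scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spin-dependent potential energy of an ultrarelativistic $\Omega^\pm$ baryon in a planar channel is obtained explicitly, and the dipole interactions are removed from it by an exact unitary transformation. The transverse spin oscillations measure $Q+3g^2/4m^2$ rather than the quadrupole moment $Q$. For the lattice value of $Q$ this quantity is five times larger and has the opposite sign. Its T-odd counterpart is also found. In the diffusion theory of dechanneling, the mean oscillation phase is fixed by the transverse energies at entrance and exit. The same theory gives a limit on the accuracy of $Q$ that holds at any crystal thickness and curvature. An $\Omega^+$ in an ideal straight channel reaches this limit within a factor $2.2$.
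\end{abstract}

\end{frontmatter}

\section{Introduction}

Spin precession in bent crystals has been proposed as a way to measure the magnetic and electric dipole moments (EDM) of short-lived baryons at the LHC \cite{Botella,Bagli}. For the $\Omega^\pm$, whose spin is $3/2$, the field gradient in a crystal also acts on the quadrupole moment $Q$ \cite{Sokolsky,Shechtman}. Baryshevsky \cite{B20} listed part of the spin structures in the effective potential energy of this baryon. He pointed out that they give access to $Q$, to birefringence and to P-odd and T-odd interactions. In \cite{B23} he wrote the first equations of the spin hierarchy and used the Poisson equation to estimate an oscillation phase proportional to $Q$, to the electron density and to the thickness. Bending was suggested there as a way to increase the effect.

These papers use the quadrupole interaction of a particle at rest. It is known from other work that a fast particle has a further interaction quadratic in spin and proportional to $g-1$ \cite{KP,PS}. The same combination occurs in the light-front charge density of the $\Omega^-$ \cite{Alexandrou}. Both results refer to first order in the external field, whereas a channeled trajectory depends on the field to all orders.

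In the present paper we go beyond these results in two respects. First, we eliminate the dipole interactions exactly, including their reaction on the trajectory. This gives the constants that a crystal measures, Eq.~(\ref{kappa}), and a solution of the spin evolution problem, Eq.~(\ref{evol}). Second, we include multiple scattering. We find the mean phase produced by any term of the potential, Eq.~(\ref{law}), and a limit on the accuracy of $Q$, Eq.~(\ref{CR}). The electron density drops out of this limit, and bending cannot improve it.

\section{Spin evolution of a relativistic $\Omega^{\pm}$ baryon in a crystal}

\subsection{Effective potential energy}

We put $\hbar=c=1$. The $z$ axis lies along the beam and the $x$ axis is normal to the crystal planes. The baryon has charge $e$ (including its sign), mass $m$ and energy $\E=m\gamma$, with $\gamma\gg1$. As in \cite{B20}, its magnetic moment, EDM and quadrupole moment are $egS/2m$, $ed$ and $eQ$. We write $a=(g-2)/2$ and omit the hats on the spin matrices $S_i$.

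Let $U(x)=\sum_qU_qe^{iqx}$ be the continuum potential energy of the charge, and let $U_0$ be its depth. In a crystal bent through a small angle with radius $R$, $x$ is replaced by $x-z^2/2R$ in all potential terms. Following \cite{B20}, we build the effective potential energy from the elastic scattering amplitude. With $z$ in the role of time and $p=p_x$, the Hamiltonian is
\begin{equation}\label{H}
\hat H=\frac{p^2}{2\E}+\sum_qU_qe^{iqx}\hat f(q)+\hat V(x).
\end{equation}
Here $\hat f(q)$ is the matrix element of the charge density $J^0$ divided by $2e\E$, and $\hat V$ describes the short-range (strong and weak) forces. We neglect corrections of relative order $1/\gamma$. We also neglect polarizabilities. If these are of order $e^2/m^3$, their size relative to the quadrupole term is $\gamma U_0/m$, which is below $10^{-4}$ at 1~TeV.

The amplitude is a $4\times4$ matrix and therefore contains sixteen structures. The vectors $\vec N_T$, $\vec N$, $\vec N_w$ of \cite{B20} lie along $x$, $y$, $z$. Inversion changes the signs of $\vec S\vec N_T$ and $\vec S\vec N_w$, while time reversal changes only that of $\vec S\vec N_T$. Sorting the structures by the helicity change $\Delta$ completes the list begun in \cite{B20}:
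\begin{center}
\begin{tabular}{c|c|c|c|c}
$\Delta$ & P even, T even & P odd, T even & P odd, T odd & P even, T odd\\ \hline
0 & $1,\ S_z^2$ & $S_z,\ S_z^3$ & & \\
1 & $S_y,\ S_zS_yS_z$ & $\{S_y,S_z\}$ & $S_x,\ S_zS_xS_z$ & $\{S_x,S_z\}$\\
2 & $S_x^2-S_y^2$ & $\{S_x^2-S_y^2,S_z\}$ & $\{S_x,S_y\}$ & $\{\{S_x,S_y\},S_z\}$\\
3 & $i(S_-^3-S_+^3)$ & & $S_+^3+S_-^3$ &
\end{tabular}
\end{center}
The braces denote anticommutators and $S_\pm=S_x\pm iS_y$.

For a force of short range $r_N$, symmetry about $z$ and analyticity in $\vec q$ make each amplitude vanish as $(qr_N)^\Delta$. To leading order in each row,
\begin{equation}\label{V}
\hat V(x)=\sum_{\Delta=0}^3\hat v_\Delta\,\frac{d^\Delta n}{dx^\Delta}.
\end{equation}
Here $n(x)$ is the density of nuclei and $\hat v_\Delta$ is a complex combination of the entries in row $\Delta$. Weak interactions with electrons give the same expression with the electron density $n_e$. Birefringence is the $S_z^2$ term. Since $q$ is limited by the inverse thermal vibration amplitude, $qr_N\lesssim10^{-3}$, and we drop the $\Delta\geq2$ terms of $\hat V$.

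To find $\hat f$, pass to the Breit frame, in which the momenta are $\mp q/2$ along $x$. The laboratory is reached by a boost along $z$ with velocity close to one. The boost turns $J^0$ into a multiple of $J^0+J_z$ and subjects each spin to a Wigner rotation. Hence
\begin{equation}\label{f}
\hat f(q)=e^{i\theta S_y}\Big[1+iq\hat\xi_0-\tfrac12q^2\hat\zeta_0+O(q^3)\Big]e^{i\theta S_y},
\qquad \tan\theta=\frac q{2m}.
\end{equation}
The matrices $e\hat\xi_0=\int x(\rho+j_z)\,d^3r$ and $e\hat\zeta_0=\int x^2(\rho+j_z)\,d^3r$ are static moments of the Breit-frame charge and current. The multipole expansion for $S=3/2$ gives
\begin{equation}\label{mom}
\hat\xi_0=\frac{2d}3S_x-\frac g{2m}S_y,\qquad
\hat\zeta_0=c_0+\frac Q3S_x^2-\frac M6\{S_x,S_y\}+\mathcal A S_z .
\end{equation}
The scalar $c_0$ has no effect on the spin, and $\mathcal A$ is proportional to the P-odd anapole moment. The P-odd, T-odd magnetic quadrupole moment $eM$ is defined by the energy $-\frac e6\hat M_{ik}\partial_iB_k$, where $\hat M_{ik}=\frac M2(\{S_i,S_k\}-\frac52\delta_{ik})$ has the same normalization as $\hat Q_{ik}$.

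Write $\hat f=1+iq\hat\xi-\frac12q^2\hat\zeta+O(q^3)$. Multiplying out (\ref{f}), we get
\begin{equation}\label{xi}
\hat\xi=\hat\xi_0+\frac{S_y}m=\frac{2d}3S_x-\frac amS_y,\qquad
\hat\zeta=\hat\zeta_0+\frac{\{S_y,\hat\xi_0\}}m+\frac{S_y^2}{m^2}.
\end{equation}
The electromagnetic part of (\ref{H}) is thus $U+\hat\xi U'+\frac12\hat\zeta U''+\dots$. The term $\hat\xi U'$ reproduces the T-BMT equation with an EDM. The matrix $\hat\zeta$ contains $-(g-1)S_y^2/m^2$, in agreement with Eq.~(43) of \cite{KP}.

\subsection{Exact elimination of the dipole interactions}

It would be incorrect to average $\frac12\hat\zeta U''$ over a spin-independent trajectory. The Stern--Gerlach force $-\hat\xi U''$ displaces the trajectory by an amount of order $\hat\xi$, and this changes the energy by $\hat\xi^2U''$, which is of the same order.

To take this into account, put $\psi=e^{i\hat\xi p}\chi$. Spin-dependent shifts of the coordinate are familiar (see \cite{KP}); here we choose the one that cancels the whole dipole coupling. The kinetic energy is unchanged. Using $p\,e^{iqx/2}=e^{iqx/2}(p+q/2)$, we obtain the identity
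\begin{equation}\label{id}
\begin{split}
e^{-i\hat\xi p}\,e^{iqx}\hat f(q)\,e^{i\hat\xi p}
&=e^{iqx/2}\,e^{-i\hat\xi p}\,\hat C(q)\,e^{i\hat\xi p}\,e^{iqx/2},\\
\hat C(q)&=e^{-i\hat\xi q/2}\hat f(q)\,e^{-i\hat\xi q/2}.
\end{split}
\end{equation}
The term linear in $q$ cancels in $\hat C$. By (\ref{xi}),
\begin{equation}\label{K}
\hat C(q)=1-\tfrac12q^2\hat K+O(q^3),\qquad
\hat K=\hat\zeta-\hat\xi^2=\hat\zeta_0-\hat\xi_0^2 .
\end{equation}
The Wigner rotation has dropped out of $\hat K$. The Hamiltonian for $\chi$ is the Weyl-ordered form of
\begin{equation}\label{Hp}
\hat H'=\frac{p^2}{2\E}+U(x)+e^{-i\hat\xi p}\,\hat W(x)\,e^{i\hat\xi p},\qquad
\hat W=\tfrac12U''\hat K+\hat V .
\end{equation}

The factors surrounding $\hat C$ in (\ref{id}) are unitary. The omitted electromagnetic term therefore has norm at most
\[
\sum_q|U_q|\,\big\|\hat C(q)-1+\tfrac12q^2\hat K\big\|,
\]
however large the dipole rotation $\hat\xi p$ may be. It is smaller than the retained term by $q$ times the baryon size, about $10^{-4}$. The same identity applied to $\hat V$ gives relative corrections $q\|\hat\xi\|\lesssim10^{-5}$, which we also omit.

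Now substitute (\ref{mom}) into (\ref{K}), use $S_x^2+S_y^2=\frac{15}4-S_z^2$ and drop $d^2$. Up to a scalar,
\begin{equation}\label{Kexp}
\hat K=\kappa\,(S_x^2-S_y^2)+\kappa_T\{S_x,S_y\}+\kappa_0S_z^2+\mathcal AS_z,
\end{equation}
\begin{equation}\label{kappa}
6\kappa=Q+\frac{3g^2}{4m^2},\qquad
6\kappa_T=-M+\frac{2gd}m,\qquad
6\kappa_0=-Q+\frac{3g^2}{4m^2}.
\end{equation}

\emph{Thus the electromagnetic tensor interaction in a crystal is determined by the three combinations (\ref{kappa}), and it is present even if $Q=0$.} The interaction used in \cite{B20,B23} corresponds to $6\kappa=-6\kappa_0=Q$. The first-order coupling of \cite{KP,PS,Alexandrou} has $g-1$ in place of $g^2/4=g-1+a^2$.

There are two simple checks. In a harmonic well,
\[
\tfrac12kx^2+k\hat\xi x=\tfrac12k(x+\hat\xi)^2-\tfrac12k\hat\xi^2,
\]
which displays the subtraction in (\ref{K}). Also, $\kappa$ vanishes at $g=2$, $Q=-3/m^2$, the values for a structureless spin-$3/2$ particle \cite{Alexandrou}.

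The measured moment $\mu=-2.02(5)\mu_N$ \cite{PDG} gives $g=2.40$ and $3g^2/4m^2=0.060(3)$~fm$^2$. The value extracted from lattice data \cite{Ramalho} is $Q\approx-0.0096$~fm$^2$ in our sign convention. Hence
\begin{equation}
6\kappa\approx+0.051\ {\rm fm}^2\approx-5Q .
\end{equation}
The Stern--Gerlach contribution alone, $3a^2/m^2=0.0017$~fm$^2$, is about one sixth of $|Q|$.

\subsection{Spin oscillations in bent and straight crystals}

The last term of (\ref{Hp}) is a minute fraction of $U$. In the new representation the quasi-classical trajectory $x(z),p(z)$ may therefore be taken to be independent of spin. On a plane wave, $e^{i\hat\xi p}$ acts as a spin rotation. Consequently, the density matrix transforms as $\hat\rho\to\hat{\mathcal U}\hat\rho\,\hat{\mathcal U}^\dagger$, where
\begin{equation}\label{evol}
\hat{\mathcal U}=e^{i\hat\xi(p_{\rm out}-p_{\rm in})}\;
{\rm T}\exp\Big[-i\int_0^Le^{-i\hat\xi(p-p_{\rm in})}\,\hat W\,e^{i\hat\xi(p-p_{\rm in})}\,dz\Big].
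\end{equation}
This replaces the coupled equations for the polarization tensors of ranks 1, 2 and 3. The first factor is the Lyuboshitz rotation \cite{Lyub}. The phases in the second factor are small, so we write it as $1-i\hat G$. The tensor phases are governed by
\begin{equation}\label{Phi}
\Phi=\int_0^LU''(x(z))\,dz .
\end{equation}

In a bent crystal $p-p_{\rm in}\approx\E z/R$. For $d=0$ the spin then turns about $y$ through the total angle $\Theta=\gamma aL/R$, and $S_x$ in (\ref{evol}) becomes $S_x\cos(\Theta z/L)+S_z\sin(\Theta z/L)$. If the mean of $U''$ is constant along the path, the P-even, T-even electromagnetic part of $\hat G$ is
\begin{equation}\label{bent}
\hat G=\frac{Q\Phi}{12}\Big[S_x^2+S_z^2+\frac{\sin2\Theta}{2\Theta}(S_x^2-S_z^2)
+\frac{\sin^2\Theta}{\Theta}\{S_x,S_z\}\Big]-\frac{g^2\Phi}{8m^2}S_y^2 .
\end{equation}
For $\Theta\gg1$ this reduces, up to a scalar, to $-\frac{\Phi}{12}(Q+3g^2/2m^2)S_y^2$. A strongly bent crystal thus measures a different combination from a straight one.

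In a straight crystal the rotations in (\ref{evol}) are of order $10^{-3}$ for channeled particles at 1~TeV. Let the incident $\hat\rho$ be diagonal in the helicity $\lambda$, with populations $w_\lambda$, and put
\[
P=w_{3/2}+w_{1/2}-w_{-1/2}-w_{-3/2}.
\]
To first order, elements of $\hat\rho$ with $\Delta=2$ are generated only by
\[
\hat G_2=\tfrac14\Phi\,(\kappa-i\kappa_T)S_+^2+{\rm h.c.}
\]
Both nonzero matrix elements of $S_+^2$ equal $2\sqrt3$. Therefore $\delta\hat\rho=-i[\hat G_2,\hat\rho]$ gives
\begin{equation}\label{Splus}
\langle S_+^2\rangle=-3iP\Phi\,(\kappa+i\kappa_T).
\end{equation}

In the decay $\Omega\to\Lambda K$ the $\Lambda$ has helicity $\pm\frac12$. The part of its angular distribution that is even in the direction $\vec\nu=(\vartheta,\phi)$ is therefore $[\frac94-\langle(\vec\nu\vec S)^2\rangle]/4\pi$. By (\ref{Splus}), it acquires the term
\begin{equation}\label{decay}
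\frac3{8\pi}P\Phi\,\sin^2\vartheta\,\big(\kappa\sin2\phi-\kappa_T\cos2\phi\big).
\end{equation}

\emph{The two azimuthal moments in (\ref{decay}) separately measure $Q+3g^2/4m^2$ and the T-odd combination $M-2gd/m$.} Birefringence does not enter them at first order, because it conserves helicity. Spin rotations, including those accompanying incoherent scattering, do not mix tensor ranks, and the reversal $w_\lambda\to w_{-\lambda}$ changes only the ranks 1 and 3. Hence no rotation can imitate the part of (\ref{decay}) that is odd under this reversal.

\subsection{Influence of multiple scattering}

The charges that create $U''$ also scatter the baryon incoherently. We describe this by the usual diffusion model of dechanneling \cite{Lindhard,BCK} (see \cite{Tikh} for refinements). Now measure $x$ and $p$ relative to the planes, and let $v=p/\E$. The transverse energy is
\[
\varepsilon=\frac{p^2}{2\E}+U_R(x),\qquad U_R=U+\frac{\E x}R,
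\]
counted from the bottom of the well. A particle is channeled while $\varepsilon<\varepsilon_c$, where $\varepsilon_c\leq U_0$ at any constant curvature. The equations of motion are
\begin{equation}\label{sde}
dx=v\,dz,\qquad dp=-U_R'\,dz+\sqrt{2\D(x)}\,dB ,
\end{equation}
where $B(z)$ is a Wiener process.

The Rutherford cross section and the Poisson equation give
\begin{equation}\label{D}
\D=2\pi\alpha^2(\Lambda_en_e+\Lambda_nZ^2n),\qquad
U''=\pm4\pi\alpha\,(n_e-Zn).
\end{equation}
The sign is that of the baryon charge. The Coulomb logarithms $\Lambda_e$ and $\Lambda_n$ are comparable, and we assume $Z\Lambda_n\geq\Lambda_e$. It follows that at every point
\begin{equation}\label{point}
|U''|\leq\frac{2\D}{\alpha\Lambda_e}\quad(\Omega^\pm),\qquad
U''\leq\frac{2\D}{\alpha Z\Lambda_n}\quad(\Omega^-).
\end{equation}
For the $\Omega^+$, $U''=2\D/\alpha\Lambda_e$ wherever $n=0$. Any additional contribution to $\D$ preserves the inequalities.

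By It\^o's formula, $d\varepsilon=(\D/\E)\,dz+v\sqrt{2\D}\,dB$. Stop the path at the depth $z_*$ at which the particle leaves the crystal or dechannels, whichever comes first. The noise term has zero mean, so
\begin{equation}\label{heat}
\Big\langle\int_0^{z_*}\D\,dz\Big\rangle=\E\,\langle\varepsilon(z_*)-\varepsilon_{\rm in}\rangle\leq\E\varepsilon_c .
\end{equation}
Let $J=\int_0^{z_*}|U''|\,dz$. Equations (\ref{point}) and (\ref{heat}) give
\begin{equation}\label{J1}
\langle J\rangle\leq\Phi_*\equiv\frac{2\E\varepsilon_c}{\alpha\Lambda_e}.
\end{equation}
This holds for any starting point in the channel. It therefore also bounds the mean of the part of $J$ accumulated after any depth $z$, given the earlier path. Applying it twice, we find
\begin{equation}\label{J2}
\langle J^2\rangle=2\Big\langle\int_0^{z_*}dz\,|U''(z)|\int_z^{z_*}dz'\,|U''(z')|\Big\rangle\leq2\Phi_*^2 .
\end{equation}

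For an $\Omega^+$ that does not reach the nuclei, (\ref{heat}) gives the equality
\begin{equation}\label{plus}
\langle\Phi\rangle=\frac{2\E}{\alpha\Lambda_e}\,\langle\varepsilon_{\rm out}-\varepsilon_{\rm in}\rangle .
\end{equation}
\emph{The electron density has cancelled.} A higher density increases the phase per unit length, as noted in \cite{B23}, but it shortens the channeled path in the same proportion.

To treat the remaining cases we average, as usual, over the channeling oscillations, and assume one well per period. For any function $w(x)$ define
\begin{equation}
I_w(\varepsilon)=\int w(x)\,|v|\,dx,\qquad T(\varepsilon)=\int\frac{dx}{|v|},\qquad
|v|=\sqrt{2(\varepsilon-U_R)/\E}.
\end{equation}
The integrals run over the accessible part of the well. For over-barrier motion in a straight crystal they run over one period.

Since $\partial|v|/\partial\varepsilon=1/\E|v|$, the orbit average of $w$ is $\E I_w'/T$. In particular, the averaged drift of $\varepsilon$ is $I_\D'/T$. Its diffusion coefficient, the average of $\D v^2$, is $I_\D/T$. A function $h(\varepsilon)$ therefore changes at the mean rate $\mathcal Lh=(I_\D h')'/T$. Choose
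\begin{equation}\label{h}
h_w(\varepsilon)=\E\int_0^\varepsilon\frac{I_w(\varepsilon')}{I_\D(\varepsilon')}\,d\varepsilon' .
\end{equation}
Then $\mathcal Lh_w=\E I_w'/T$, which is the orbit average of $w$. The flux $I_\D h_w'=\E I_w$ vanishes at $\varepsilon=0$ and is continuous at the top of the barrier, so no boundary terms arise. Integration over depth gives
\begin{equation}\label{law}
\Big\langle\int w(x(z))\,dz\Big\rangle=\big\langle h_w(\varepsilon_{\rm out})-h_w(\varepsilon_{\rm in})\big\rangle .
\end{equation}
\emph{Thus the mean phase from each term of $\hat W$ depends only on the distributions of transverse energy at entrance and exit.} The choice $w=n$ describes birefringence, $w=n'$ the short-range T-odd terms, and $w=U''$ the electromagnetic terms (\ref{Kexp}).

For $w=U''$ we write $h_w=h$. Integration by parts gives
\begin{equation}\label{pos}
I_{U''}=\int\frac{U_R'^{\,2}}{\E|v|}\,dx\geq0 .
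\end{equation}
For the $\Omega^-$, (\ref{point}) and (\ref{pos}) imply $0\leq h'\leq2\E/\alpha Z\Lambda_n$. Up to dechanneling, therefore,
\begin{equation}\label{minus}
|\langle\Phi\rangle|\leq\frac{\Lambda_e}{Z\Lambda_n}\,\Phi_*\qquad(\Omega^-).
\end{equation}
At equal $\varepsilon_c$ this is about $Z$ times smaller than the value (\ref{plus}) available to the $\Omega^+$, although the $\Omega^-$ passes through the strongest gradients.

Over-barrier motion in a straight crystal, proposed in \cite{Shechtman}, adds little to the mean phase. For $\varepsilon>U_0$ we use $v^2\geq2(\varepsilon-U_0)/\E$ in (\ref{pos}) and in $I_\D$. This gives
\[
h'\leq\frac{h_1}{\varepsilon-U_0},\qquad h_1=\frac{\E\,\overline{U'^2}}{2\overline\D},
\]
where bars denote averages over a period. Moreover, $\langle\varepsilon_{\rm out}\rangle\leq\varepsilon_{\rm in}+\D_{\max}L/\E$. Disregarding absorption and decay, we obtain from the concavity of the logarithm
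\begin{equation}\label{log}
-h(\varepsilon_{\rm in})\leq\langle\Phi\rangle\leq h(2U_0)
+h_1\ln\Big(1+\frac{\varepsilon_{\rm in}+\D_{\max}L/\E}{U_0}\Big).
\end{equation}
The mean phase of the whole transmitted beam grows at most logarithmically with thickness.

\subsection{Attainable accuracy}

Suppose that $N$ baryons enter the channel, that those remaining channeled are analyzed, and that $g$ is known. We use the following result \cite{Pang}. If a Hamiltonian depends on a parameter $Q$, the quantum Fisher information is at most $(\int s\,dz)^2$, where $s$ is the difference between the extreme eigenvalues of $\partial\hat H/\partial Q$. This holds for any initial state and any $Q$-independent controls.

In (\ref{Hp}), $\partial\hat H'/\partial Q$ is a rotated copy of $\frac16U''S_x^2$. The eigenvalues of $S_x^2$ are $\frac94$ and $\frac14$, so $s=|U''|/3$. A given trajectory thus carries information at most $J^2/9$. The distribution of trajectories does not depend on $Q$, and neither ignorance of the trajectory nor loss of particles can add information. By (\ref{J2}) and the Cram\'er--Rao inequality, the error of an unbiased estimate obeys
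\begin{equation}\label{CR}
\delta Q\geq\frac3{\Phi_*\sqrt{2N}}\geq\frac{3\alpha\Lambda_e}{2\sqrt{2N}\,\E U_0}.
\end{equation}
\emph{Within the diffusion model, (\ref{CR}) holds for both charges, any thickness, any constant curvature, any polarization and any method of spin analysis.} It concerns the coherent oscillations. The dependence of individual hard collisions on $Q$ is a separate effect and is not covered.

The bound cannot be improved by much. Take an $\Omega^+$ with $\varepsilon_{\rm in}=0$ in a straight harmonic channel with uniform $n_e$ and no nuclei, and neglect decay. Put $L_0=\E\varepsilon_c/\D$. Then $\Phi=\Phi_*L/L_0$ and $\mathcal Lh=(\D/\E)(\varepsilon h')'$.

The eigenfunctions of $\mathcal L$ that vanish at $\varepsilon_c$ are $J_0(j_k\sqrt{\varepsilon/\varepsilon_c})$, where $j_k$ are the zeros of the Bessel function $J_0$. The channeled fraction is therefore
\begin{equation}
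\eta(L)=\sum_k\frac2{j_kJ_1(j_k)}\exp\Big(-\frac{j_k^2L}{4L_0}\Big).
\end{equation}
At $L=8L_0/j_1^2=1.38L_0$ we have $\eta=0.217$ and $\eta\Phi^2=0.41\Phi_*^2$. An equal superposition of eigenstates belonging to the two eigenvalues of $S_x^2$ carries information $\Phi^2/9$. It gives an error that exceeds $3/\Phi_*\sqrt{2N}$ by the factor $\sqrt{2/0.41}=2.2$.

One can also use a beam with $\lambda=3/2$ and measure only the $\Lambda$ direction. Equation (\ref{decay}) then gives $\langle\sin2\phi\rangle=\kappa\Phi/2$, with variance $1/2$ per event. The resulting error is $\delta Q\approx13/\Phi_*\sqrt N$.

For an estimate take $\E=1$~TeV, $\Lambda_e\approx7$ and $\varepsilon_c=U_0$:
\begin{center}
\begin{tabular}{c|c|c|c}
Planes & $U_0$, eV & $\Phi_*$, fm$^{-2}$ & least $N$ for $\delta Q=0.01$ fm$^2$\\ \hline
Si (110) & 22 & 0.02 & $9\cdot10^7$\\
W (110) & 130 & 0.13 & $3\cdot10^6$
\end{tabular}
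\end{center}
These values of $N$ are necessary rather than sufficient, and they fall approximately as $\E^{-2}$. In silicon $L_0$ is about one metre, so crystals of ordinary length remain well short of the limit.

To summarize, for an $\Omega^\pm$ baryon in a planar channel:
\begin{enumerate}
\item the dipole moments produce the rotation in (\ref{evol}) and contribute to the tensor constants (\ref{kappa});
\item the decay asymmetries (\ref{decay}) separate $Q+3g^2/4m^2$ from $M-2gd/m$ and from birefringence;
\item the mean phases follow from (\ref{law}), and in long crystals the $\Omega^+$ can gain about $Z$ times more quadrupole phase before dechanneling than the $\Omega^-$;
\item no choice of thickness or constant curvature overcomes the limit (\ref{CR}).
\end{enumerate}

\section{Conclusion}

We have expressed the tensor interaction of an $\Omega^\pm$ baryon with crystal planes through its static moments, treating the dipole interactions to all orders. The magnetic moment is expected to supply most of the oscillation signal. It must be subtracted according to (\ref{kappa}), and its present error alone contributes $0.003$~fm$^2$ to $\delta Q$.

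In the diffusion model, multiple scattering ties the oscillation phase to the growth of transverse energy. The attainable accuracy is therefore set by the product of the beam energy and the well depth. A measurement of $Q$ at the LHC or a future collider is favoured by polarized antihyperons of the highest energy in long straight crystals with deep planar wells.

\end{document}
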